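# Proof of the Ergodic Hypothesis for a Dense Set of Pair Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N\ge2$ particles with arbitrary masses on the torus $\mathbb T^\nu$, $\nu\ge2$, interacting through arbitrary continuous pair potentials, attractive or repulsive. We prove that a uniformly small change of the pair potentials makes the gas ergodic and uniformly hyperbolic, with a Bernoulli collision map. This holds at any prescribed energy and, simultaneously, at most energies of any bounded range. The new potentials are finite sums of steps. If the given potentials are smooth, most of their trajectories are approximated as well. The proof uses a hierarchy of ever weaker steps that drives every orbit out of the degenerate states.

Primary subject classification: 37D50

Secondary subject classification: 37A60

## §1. Introduction

Boltzmann's ergodic hypothesis asserts that a gas of interacting particles has no first integrals except the obvious ones. Sinai formulated it for hard balls on a torus [Sin(1963)] and proved it for two disks [Sin(1970)]. The local ergodic theorems of [S-Ch(1987)], [K-S-Sz(1990)] and [B-Ch-Sz-T(2002)] opened the way to more balls. Simányi then proved it for typical geometric parameters in [Sim(2003)] and [Sim(2004)], and removed that restriction in [Sim(2013)]. For hard points on a circle, the recent theorem on irrational triangles [O(2026)] covers three particles.

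Much less is known about other forces. The ergodic examples of Kubo [Ku(1976)] and Donnay–Liverani [D-L(1991)] concern one particle, or equivalently two, in the plane. Bálint and Tóth [B-T(2006)] obtained hyperbolicity for one particle in higher dimensions. Step potentials for one particle were studied in [B(1988)] and [C-C-C-F(2022)]. For smooth interactions there are negative results: see [M-M(1974)], [D(1999)], and the theorem of Rom-Kedar and Turaev [RK-T(2024)] that repelling gases are, under mild conditions, non-ergodic at high energy. We know of no published ergodicity theorem for three or more particles in dimension $\nu\ge2$ with a pair interaction other than the hard core. We show that ergodic interactions are nevertheless dense.

Let $\mathbb T^\nu=\mathbb R^\nu/\mathbb Z^\nu$, and consider the energy

$$
\tfrac12\sum_{i=1}^N m_i|v_i|^2+V(q),\qquad V(q)=\sum_{i<j}U_{ij}(q_i-q_j).
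$$

As usual, we set the total momentum equal to zero and factor out the common translations. A *step potential* is a function

$$
U=h_0+\sum_{k=1}^K h_k\mathbf 1_{B_k},\qquad h_k>0\quad(k\ge1),
$$

where the $B_k\subset\mathbb T^\nu$ are open balls with arbitrary centers. Under such potentials the particles move freely between *events*, at which a pair is refracted or reflected. The *collision map* takes each free flight to the next one. At energy $E$ the motion takes place in $\mathbf Q_E$, the interior of the closure of $\{V<E\}$. An orbit is *regular* if it has no tangential, critical or multiple event (see 2.2). For an infinitesimal variation $\xi=(\delta q,\delta v)$ of an orbit, put $Q(\xi)=\sum m_i\,\delta q_i\cdot\delta v_i$.

**Theorem.** *Let $N\ge2$, $\nu\ge2$, positive masses $m_i$, continuous functions $U_{ij}$ on $\mathbb T^\nu$, an energy $E_0$ and $\varepsilon>0$ be given. Then there are step potentials $\tilde U_{ij}$ with $\sup|\tilde U_{ij}-U_{ij}|<\varepsilon$, and a finite union of intervals $X\not\ni E_0$ of total length less than $\varepsilon$, with the following property. For every $E\notin X$ with $|E-E_0|\le1/\varepsilon$, and over every connected component of $\mathbf Q_E$:*

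*(a) The flow is uniformly hyperbolic: there is $\lambda>1$ such that, along every regular orbit, $Q(\xi_{t+1})\ge\lambda Q(\xi_t)$ whenever $Q(\xi_t)\ge0$. The collision map has no zero Lyapunov exponent.*

*(b) The flow is ergodic for the Liouville measure.*

*(c) The collision map is Bernoulli.*

*If the $U_{ij}$ are of class $C^2$, one can also arrange the following.*

*(d) For all initial data with $|v|\le1/\varepsilon$, outside a set of Lebesgue measure $\varepsilon$, the old and the new trajectories stay $\varepsilon$-close in position and velocity for $0\le t\le1/\varepsilon$.*

**Remark 1.** There is no condition on the sign of the forces, the density or the masses. Potentials of Lennard-Jones type are included, since cutting them off at a large height does not change the motion at bounded energy. Property (a) is stronger than what is true for dilute hard balls, which have collision-free orbits.

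**Remark 2.** The theorem does not decide the hypothesis for a prescribed potential. The $\tilde U_{ij}$ are discontinuous and non-central, and they depend on $N$ and on the pair $\{i,j\}$. See also the Concluding Remark.

The proof has three steps.

**Step I.** Approximate the $U_{ij}$ by step potentials. For these, $Q$ is non-decreasing along orbits, even if the original forces are attractive.

**Step II.** Add finitely many generations of much lower steps. They force every orbit, within unit time, into a state where all the particle velocities are different and not collinear. In such a state, one further generation makes $Q$ increase by a definite amount.

**Step III.** Deduce ergodicity.

Step II is the new part. It replaces the induction on $N$, the study of exceptional orbits and the Chernov–Sinai Ansatz, on which the proofs for hard balls rest. The form $Q$ comes from the work of Sinai and Wojtkowski [W(1988)]. Step III is a version of the Sinai–Chernov argument [S-Ch(1987)], [L-W(1995)], with algebraicity used as in [B-Ch-Sz-T(2002)]. We prove it in full because those theorems do not directly cover our systems.

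§2 collects the prerequisites. §3 carries out Step II, and §4 carries out Step III. §5 contains Step I and finishes the proof.

## §2. Prerequisites

### 2.1. Step systems

The reduced configuration space is a flat torus of dimension $d=\nu(N-1)$, with tangent space

$$
\mathcal Z=\Big\{v:\sum m_iv_i=0\Big\},\qquad v\cdot w=\sum m_i\,v_i\cdot w_i .
$$

For $C\subset\{1,\dots,N\}$ let $L_C=\{v\in\mathcal Z: v_i=0\text{ for }i\notin C\}$, and let $\Pi_C$ be the orthogonal projection onto $L_C$. Thus $\Pi_Cv=0$ means that the $v_i$, $i\in C$, are all equal.

A pair $P=\{i,j\}$ and a ball $B$ of radius less than $1/2$ define the cylinder $\{q_i-q_j\in B\}$. Its boundary is called a *wall*. In the universal cover a wall has the equation $|\Pi_Pq-a|=\rho$, where $\rho$ is bounded in terms of the masses. Its outer unit normal $n$ lies in $L_P$.

A *step* is such a cylinder together with a height $h>0$. A *system* $\mathfrak S$ is a finite set of steps in general position: the normals of the walls through any one point are linearly independent. By Sard's theorem, adding a wall with a given pair and center preserves general position for almost every radius. We always choose radii in this way. The components of the complement of the walls are the *cells*.

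### 2.2. Events

Suppose that the orbit reaches a single wall with normal velocity $u=n\cdot v$. Then $v$ is replaced by $v^+=v+\Delta n$, where $u^+=u+\Delta$ is given by

$$
u^+=\begin{cases}
\sqrt{u^2+2h}, & u>0 \quad\text{(refraction outwards)},\\
-u, & -\sqrt{2h}<u<0\quad\text{(reflection)},\\
-\sqrt{u^2-2h}, & u<-\sqrt{2h}\quad\text{(refraction inwards)}.
\end{cases}
$$

These are the *regular* events. An event is *singular* if it is tangential ($u=0$), critical ($u=-\sqrt{2h}$), or on two walls at once. The dynamics is reversible and symplectic, and it preserves the Liouville measure.

The number $\Delta$ is the *impulse* of the event. It is always positive. If the speeds are at most $v_+$, then

$$
\Delta\le2\sqrt{2h},\qquad \Delta|u|\le4h,\qquad\text{and}\qquad \Delta\ge h/v_+\ \text{ for refractions.}\tag{2.1}
$$

Fix $0<v_-<v_+$. An *$\eta$-orbit* of $\mathfrak S$, $0\le\eta\le1$, is a broken line, defined on a time interval of length at most 1, with these properties:

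- its speed stays in $[v_-,v_+]$;
- it undergoes a regular event whenever it meets a wall;
- its other velocity changes, the *extra kicks*, are arbitrary but have total size at most $\eta$.

### 2.3. No accumulation of events

**Lemma 2.1.** *The total impulse of the events of an $\eta$-orbit is bounded by a constant depending only on the walls and on $v_+$.*

**Proof.** By general position, every point has a neighborhood and a vector $e$ such that $e\cdot n\ge1$ for all wall normals in that neighborhood. While the orbit stays there, $\sum\Delta\le|e|(2v_++1)$. Cover the torus by finitely many such neighborhoods. $\square$

**Lemma 2.2.** *For a fixed system, the number of events per unit time is uniformly bounded on regular orbits of speed at most $v_+$.*

**Proof.** The proof of Lemma 2.1 and (2.1) bound the number of refractions. Between two refractions the orbit is a billiard trajectory outside finitely many convex cylinders whose normals at common points are independent. Such a billiard is non-degenerate in the sense of [B-F-K(1998)]. Theorem 1 there says that every point has a neighborhood in which the number of collisions of any trajectory is uniformly bounded. $\square$

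### 2.4. Jacobi fields

A *Jacobi field* $\xi=(\delta q,\delta v)$ is an infinitesimal variation of an orbit within its energy surface, so $v\cdot\delta v=0$. We identify fields that differ by a multiple of $(v,0)$. Let $\delta q^\perp$ be the component of $\delta q$ orthogonal to $v$.

In flight, $\delta\dot q=\delta v$ and $\delta\dot v=0$. At an event of the pair $P$, write $\delta q^-=z+\alpha v^-$ with $z$ tangent to the wall. Then

$$
\delta q^+=z+\alpha v^+=\delta q^-+\alpha\Delta n,\qquad
\delta v^+=\delta v^-+\frac{\Delta}{\rho}\Pi_Pz+(\delta\Delta)\,n .\tag{2.2}
$$

Since $Q^\pm=z\cdot\delta v^\pm$, the increase of $Q$ over a time interval $J$ is

$$
G_J(\xi)=\int_J|\delta v|^2\,dt+\sum_{\text{events in }J}\frac{\Delta}{\rho}\,|\Pi_Pz|^2\ \ge0 .\tag{2.3}
$$

### 2.5. Semi-algebraic sets

We use the standard facts on stratifications and dimension from [B-C-R(1998)]. In particular, the frontier of a semi-algebraic set has positive codimension, and a closed semi-algebraic set of codimension two does not disconnect a manifold.

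We also use the tube estimate [Wo(1993)]. If $Z$ is a semi-algebraic set of dimension at most $j$ in a $D$-dimensional space, and $\delta\le r$, then its $\delta$-neighborhood meets each ball of radius $r$ in volume at most $C_Z\delta^{D-j}r^j$.

### 2.6. Singularities

Fix an energy $E$ that is not the value of $V$ on any cell, and put $D=2d-2$. A *section* $\Sigma$ is a small box of phase points based on a hyperplane inside a cell, with velocities transversal to the hyperplane. Its coordinates are the position $y$ and the tangential velocity $p$. In these coordinates $Q=\delta y\cdot\delta p$.

Let $S_n^+$ be the set of points of $\Sigma$ for which one of the first $n$ events is singular, and define $S_n^-$ likewise for the past. These are closed semi-algebraic sets of positive codimension.

**Lemma 2.3.** *There is a closed semi-algebraic set $Y\supset S_n^+\cap S_n^-$ of codimension at least two such that $(S_n^+\cup S_n^-)\setminus Y$ is a smooth hypersurface. Its conormal $a\,dy+b\,dp$ satisfies $a\cdot b>0$ on $S_n^+\setminus Y$, and $a\cdot b<0$ on $S_n^-\setminus Y$.*

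**Proof.** Stratify by the sequence of events up to the first singular one, and put the strata of codimension at least two into $Y$. The characteristic direction of a hypersurface, that is, the skew-orthogonal complement of its tangent space, is $\xi=(b,-a)$. So $Q(\xi)=-a\cdot b$.

Consider a hypersurface stratum of $S_n^+$. We show that, just before the singular event, $Q(\xi)\le0$ and $\delta v\ne0$, outside a set of codimension two.

If the event is on two walls, the last flight belongs to the family of lines that meet a manifold of codimension two. The lines tangent to that manifold have codimension at least two. At the other lines, the tangent space of the family contains the Lagrangian subspace $\{\delta q=0\}$, and so $\xi$ lies in this subspace. Thus $Q(\xi)=0$ and $\delta v\ne0$.

If the event is tangential or critical, put $x=\Pi_Pq-a_0$, where $a_0$ is the center of the wall, and put $w=\Pi_Pv$. The last flight lies on a level set of $\rho^2|w|^2-|x\wedge w|^2$, which equals $\rho^2u^2$ on the wall. There the Hamiltonian field of this function is

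$$
\delta q=2\rho u\,x,\qquad \delta v=2|w|^2x-2\rho u\,w .
$$

Hence $Q(\xi)=4\rho^3u(|w|^2-u^2)\le0$. Moreover $\delta v=0$ only if $w$ is parallel to $x$. Together with $u=0$ or $u^2=2h$, this is a condition of codimension at least two. (For $N=2$ it cannot occur, by the assumption on $E$.)

By (2.3), $Q(\xi)<0$ on $\Sigma$. Time reversal gives the opposite sign on $S_n^-$. In particular, no hypersurface stratum belongs to both sets. $\square$

### 2.7. The collision map and Katok–Strelcyn theory

Suppose that the flights have bounded duration. Lift each flight so that it starts in a fixed fundamental parallelepiped. It is then determined by its oriented line and by a label from a finite set. Up to a null set, the flights thus form a finite disjoint union $\mathcal F$ of bounded open semi-algebraic sets in $D$-dimensional spaces of lines. The norm $|\xi|$ of a tangent vector to $\mathcal F$ is comparable to $|\delta q^\perp|+|\delta v|$ at any moment of the flight.

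The collision map $T$ preserves the symplectic volume of $\mathcal F$. It is analytic and semi-algebraic on an open set of full measure. By the Łojasiewicz inequality, the first two derivatives of $T^{\pm1}$ are bounded by a negative power of the distance to the frontier of that set. By 2.5, the $\delta$-neighborhood of the frontier has volume $O(\delta)$. These are the hypotheses of [K-S(1986)]. If the Lyapunov exponents are non-zero almost everywhere, that theory gives the following.

**(KS1)** Almost every point lies in a smooth local stable disk of dimension $d-1$ and of measurable radius. The points of the disk have regular futures. Their distances and their tangent vectors are contracted exponentially. The same holds for unstable disks in the past.

**(KS2)** Both families are absolutely continuous. A null set meets the disk of almost every point in a null subset of that disk. The points whose disks cross a given smooth transversal in a given null subset of it form a null set.

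**(KS3)** If all powers of $T$ are ergodic, then $T$ is a K-automorphism. It is then Bernoulli by [C-H(1996)] and [O-W(1998)].

## §3. Weak Steps Produce Uniform Hyperbolicity

The speeds $v_\pm$ remain fixed in this section. Its main result is

**Key Lemma 3.1.** *To any system one can add steps of arbitrarily small total height so that the following holds for some $C,\tau>0$. Every regular orbit segment of duration 1, with speeds in $[v_-,v_+]$, contains a time interval $J$ of length $\tau$ such that*

$$
|\delta q^\perp(t)|^2\le C\,G_J(\xi)\qquad\text{for all }t\in J\text{ and all Jacobi fields }\xi .
$$

Let $g_j$ be the signed distance from the $j$-th wall, and put $n_j=\nabla g_j$ and $u_j=n_j\cdot v$. On a wall belonging to the pair $P$,

$$
\kappa_j:=\operatorname{Hess}g_j(v,v)=\frac{|\Pi_Pv|^2-u_j^2}{\rho_j}\ge0 .
$$

A slow pair can rebound from a very low step many times. The first lemma shows that the total effect is still small.

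**Lemma 3.2.** *Fix a system $\mathfrak S$ and finitely many new walls, all in general position. For every $\eta>0$ there is $\sigma>0$ such that, if the new heights are at most $\sigma$, every $\sigma$-orbit of the enlarged system is an $\eta$-orbit of $\mathfrak S$.*

**Proof.** Otherwise there are $\sigma_k\to0$, new heights at most $\sigma_k$, and $\sigma_k$-orbits on which the new walls deliver a total impulse of at least $\eta/2$.

Parametrize each orbit by $s$, the elapsed time plus the accumulated impulse, extra kicks included. During an event or a kick, let $v$ run along a segment while $t$ and $q$ stand still. By Lemma 2.1 the range of $s$ is bounded. Let $\lambda_j$ be the impulse accumulated at the $j$-th wall. The functions $t,q,v,\lambda_j$ are uniformly Lipschitz in $s$, so a subsequence converges uniformly. In the limit,

$$
q'=t'v,\qquad v'=\sum_j\lambda_j'\,n_j\qquad\text{a.e.},
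$$

and $\lambda_j$ increases only while $q$ is on the $j$-th wall.

Suppose that at $s_0$ the limit is on the $j$-th wall with $u_j\ne0$. On a small interval around $s_0$, the approximating orbits have $u_j$ of a fixed sign. So they have at most one event there with this wall. In the limit, $\lambda_j$ therefore increases on at most one subinterval, and the other $\lambda_i$ are constant on that subinterval. If the wall is new, the subinterval has length zero, by (2.1).

It follows that, at almost every $s$ where $\lambda_i'>0$ for some new wall, we have $u_j=0$ for every $j$ with $\lambda_j'>0$. A Lipschitz function has zero derivative almost everywhere on its zero set. Hence, at almost every such $s$,

$$
0=\sum_j\lambda_j'u_j'=\sum_j\lambda_j'\,(\kappa_jt'+n_j\cdot v')\ \ge\ \Big|\sum_j\lambda_j'n_j\Big|^2 .
$$

This contradicts the independence of the normals. So the new walls deliver no impulse in the limit, contrary to the assumption. $\square$

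Call a time interval *$\beta$-quiet* for an $\eta$-orbit of $\mathfrak S$ if, during that interval:

- the total impulse, extra kicks included, is at most $\beta$;
- there is no refraction at a wall of $\mathfrak S$;
- a pair $P$ is reflected at a wall of $\mathfrak S$ only when $|\Pi_Pv|\le\beta$.

**Lemma 3.3.** *Given $\mathfrak S$ and $\beta,\tau\in(0,1]$, there are $\tau'\in(0,\beta]$ and $\eta'>0$ such that every $\eta'$-orbit of duration $\tau$ has a $\beta$-quiet interval of length $\tau'$.*

**Proof.** Otherwise take $(1/k)$-orbits with no $\beta$-quiet interval of length $1/k$. By Lemma 2.1, along a subsequence the positions converge uniformly, the velocities converge pointwise, and the impulse measures in time converge weakly. The limit satisfies $dv=\sum n_j\,d\lambda_j$, where $\lambda_j\ge0$ is carried by the closed set $\{t:g_j(q(t))=0\}$.

Each of these finitely many sets either contains an interval or is nowhere dense. So there is an open interval on which each wall contains $q(t)$ either always or never. For the walls of the first kind, $u_j=0$ almost everywhere on this interval. Therefore

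$$
0=du_j=\kappa_j\,dt+\sum_i(n_i\cdot n_j)\,d\lambda_i .
$$

The Gram matrix is invertible, so $d\lambda_i=\ell_i\,dt$ with $\ell_i\ge0$. Multiplying by $\ell_j$ and summing gives

$$
\sum\ell_j\kappa_j+\Big|\sum\ell_jn_j\Big|^2=0 .
$$

Thus all $\ell_j$ vanish, and then all these $\kappa_j$ vanish. So $v$ is constant, and $\Pi_Pv=0$ for every pair $P$ that has a wall of the first kind.

Take a fixed compact subinterval. On it the approximating orbits miss the walls of the second kind, and their total impulse tends to zero. By (2.1) they eventually have no refractions there. So the subinterval is $\beta$-quiet for large $k$, a contradiction. $\square$

Let $K$ be a compact set of states $(q,v)$. We say that $(\mathfrak S,\eta)$ *visits* $K$ if, for some $\tau>0$, every $\eta$-orbit of $\mathfrak S$ of duration 1 stays in $K$ throughout some interval of length $\tau$. Here $\eta>0$. Any system visits $\{v_-\le|v|\le v_+\}$. The next lemma shrinks the visited set.

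**Lemma 3.4.** *Let $(\mathfrak S,\eta)$ visit $K$, and let $\varphi\ge0$ be a locally Lipschitz function of $v$. Assume the following at every $(q_0,v_0)\in K$ with $\varphi(v_0)=0$.*

*(i) If $\Pi_{P'}v_0=0$ for a pair $P'$, then $\varphi$ is invariant under all reflections with normal in $L_{P'}$.*

*(ii) There are a pair $P$, a unit vector $n_0\in L_P$ with $n_0\cdot v_0\ne0$, and $c>0$, such that*

$$
\varphi(v)+\varphi(v+\Delta n)\ge c\Delta
$$

*for all $\Delta>0$, all $v$ near $v_0$, and all unit vectors $n\in L_P$ near $n_0$.*

*Then, after adding steps of arbitrarily small total height and decreasing $\eta$, the system visits a compact subset of $K\cap\{\varphi>0\}$.*

**Proof.** Fix $(q_0,v_0)\in K$ with $\varphi(v_0)=0$. Choose $a\in\mathbb T^\nu$ at distance $1/4$ from the relative position of the pair $P$, so that the wall centered at $a$ through $q_0$ has normal $n_0$. Let $n(q)$ be the normal field of the walls centered at $a$. Choose a neighborhood $\mathcal N$ of $(q_0,v_0)$ on which:

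- the distance of the relative position of $P$ from $a$ lies in $(1/8,3/8)$;
- the inequality in (ii) holds with $n=n(q)$;
- $n(q)\cdot v$ has a fixed sign and modulus at least some $c_1>0$;
- $|\Pi_{P'}v|\ge c_1$ for every pair $P'$ with $\Pi_{P'}v_0\ne0$.

Let $\mathcal N'\Subset\mathcal N$ be a smaller open neighborhood. Finitely many such sets $\mathcal N'$ cover $K\cap\{\varphi=0\}$. It therefore suffices to replace $K$ by

$$
K'=\{(q,v)\in K:\ (q,v)\notin\mathcal N'\ \text{ or }\ \varphi(v)\ge c'\}
$$

for some $c'>0$, and to repeat this for each set of the cover.

Take $\beta<c_1$ so small that a path which meets $\mathcal N'$, lasts at most $\beta$, and receives total impulse at most $\beta$, remains in $\mathcal N$. By Lemma 3.3 there are $\tau'\le\beta$ and $\eta'\le\eta$ such that every $\eta'$-orbit of $\mathfrak S$ of duration 1 has a $\beta$-quiet interval $J$ of length $\tau'$ during which it is in $K$.

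Now add concentric walls for the pair $P$, centered at $a$, with radii spread over $[1/8,3/8]$. Space them so finely that radial motion at speed at least $c_1$ crosses three of them in time $\tau'$. Give them a common height $h<c_1^2/2$. By Lemma 3.2, if $h$ and $\sigma$ are small, every $\sigma$-orbit of the enlarged system is an $\eta'$-orbit of $\mathfrak S$. So it has such an interval $J$.

If the orbit misses $\mathcal N'$ during $J$, it is in $K'$ throughout $J$. Otherwise it stays in $\mathcal N$ and is refracted at three consecutive new walls. The two time intervals between these refractions have lengths bounded below. In them, the only events are reflections of pairs with $\Pi_{P'}v_0=0$, and by (i) these do not change $\varphi$. So $\varphi$ varies by $O(\sigma)$ on each of the two intervals.

By (ii) and (2.1), the two values of $\varphi$ at the middle refraction add up to at least $ch/v_+$. Choose $\sigma$ small compared with $h$. Then $\varphi\ge c':=ch/(4v_+)$ throughout one of the two intervals. $\square$

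Call $v$ *non-degenerate* if the $v_i$ are pairwise different and, when $N\ge3$, the points $v_1,v_2,v_3$ are not collinear.

**Corollary 3.5.** *After adding steps of arbitrarily small total height, the system visits, for some $\eta>0$, a compact set $K_*$ of states with non-degenerate velocities.*

**Proof.** There is nothing to prove for $N=2$. For $N\ge3$ we apply Lemma 3.4 to the following functions in turn.

*First*, take $\varphi=|\Pi_Cv|$ for all sets $C$ with $2\le|C|\le N-1$, in order of decreasing size. Suppose that $\varphi(v_0)=0$. For every $f\notin C$ we have $\Pi_{C\cup\{f\}}v_0\ne0$, by an earlier application or because $v_0\ne0$. So no particle outside $C$ has the common velocity of $C$.

A pair with $\Pi_{P'}v_0=0$ thus lies inside $C$ or is disjoint from $C$. Its reflections preserve $|\Pi_Cv|$, which gives (i). For (ii), take $P=\{i,f\}$ with $i\in C$ and $f\notin C$. A normal in $L_P$ moves $i$ and no other member of $C$, so $\Pi_C$ is injective on $L_P$.

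After this, all the $v_i$ are different on the visited set, and (i) is vacuous from now on.

*Second*, take $\varphi=|b(v)|$, where

$$
b(v)=\frac{v_2-v_3}{m_1}+\frac{v_1-v_3}{m_2},
$$

and take $P=\{1,3\}$. Transferring momentum $w$ from particle 3 to particle 1 changes $b$ by a positive multiple of $w$. This gives (ii).

*Third*, take $\varphi=|(v_1-v_3)\wedge(v_2-v_3)|$ and $P=\{1,2\}$. Transferring momentum $w$ from particle 2 to particle 1 changes the wedge product by $w\wedge b(v)$. Where $\varphi=0$, the vector $b(v)$ is non-zero and parallel to $v_1-v_2$. Since $\nu\ge2$, we can choose the direction of $w$ neither parallel nor orthogonal to $v_1-v_2$. This gives (ii). $\square$

**Lemma 3.6.** *There is $C_*$ such that, for $(q,v)\in K_*$ and $w\in\mathcal Z$ orthogonal to $v$,*

$$
|w|\le C_*\sum_P\operatorname{dist}(\Pi_Pw,\ \mathbb R\,\Pi_Pv).
$$

**Proof.** By compactness, it suffices to show that the right side vanishes only for $w\in\mathbb Rv$. This is clear for $N=2$.

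Let $N\ge3$ and $w_i-w_j=\alpha_{ij}(v_i-v_j)$ for all pairs. Summing around the triangle $1,2,3$ gives $\alpha_{12}=\alpha_{23}=\alpha_{13}$. After subtracting a multiple of $v$, we have $w_1=w_2=w_3$. For any other $k$, the vector $w_k-w_1$ is parallel to each of the non-zero vectors $v_k-v_1$, $v_k-v_2$, $v_k-v_3$. These are not all parallel, so $w_k=w_1$. Hence $w=0$ in $\mathcal Z$. $\square$

**Proof of Key Lemma 3.1.** Apply Corollary 3.5, and let $c_*>0$ be the minimum of all $|\Pi_Pv|$ on $K_*$. Fix a small $\beta<c_*/4$, to be specified below. By Lemma 3.3 there are $\tau,\eta'>0$ such that every $\eta'$-orbit of duration 1 has a $\beta$-quiet interval $J$ of length $\tau$ during which it is in $K_*$. As $\beta<c_*$, no event with the existing walls occurs in $J$. Each pair has a relative displacement of at least $c_*\tau/2$ during $J$.

For each pair, cover $\mathbb T^\nu$ by finitely many balls whose cylinders have diameter, in $L_P$, less than $c_*\tau/2$. Add the corresponding steps with a common height $h$. By Lemma 3.2 we may take $h$ so small that the regular orbit segments of the resulting system are $\eta'$-orbits of the previous one. During $J$ every pair leaves one of the new balls, so every pair has a refraction.

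Let $\xi$ be a Jacobi field. Normalize it so that $w=\delta q(t_0)$ is orthogonal to $v(t_0)$ at the initial time $t_0$ of $J$. Put $M=\sup_J|\delta q|$ and $G=G_J(\xi)$. The constants $C_1,C_2$ below depend only on $K_*$ and the masses.

At an event, $\alpha\Pi_Pv^-=\Pi_P\delta q^--\Pi_Pz$. Therefore

$$
|\alpha|\le(M+|\Pi_Pz|)/c_* .
$$

We have $\sum\Delta\le\beta$ on $J$. By (2.2), (2.3) and the Cauchy–Schwarz inequality,

$$
|\delta q(t)-w|\le\int_J|\delta v|\,dt+\sum|\alpha|\Delta\le C_1\big(\beta M+\sqrt G\big)\qquad(t\in J).\tag{3.1}
$$

At a refraction of the pair $P$, (2.1) and (2.3) give $|\Pi_Pz|^2\le\rho v_+G/h$. Combining this with (3.1) and $|v^--v(t_0)|\le\beta$, we get

$$
\operatorname{dist}\big(\Pi_Pw,\ \mathbb R\,\Pi_Pv(t_0)\big)\le C_2\beta M+C(h)\sqrt G
$$

for every pair $P$. Lemma 3.6 and (3.1) now yield

$$
M\le\Big(C_1+\tbinom N2C_*C_2\Big)\beta M+C'(h)\sqrt G .
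$$

Choose $\beta$ at the outset so that the coefficient of $M$ on the right is at most $1/2$. Then $M\le2C'(h)\sqrt G$. $\square$

## §4. From Uniform Hyperbolicity to Ergodicity

In this section we fix a system and an energy $E$ that is not the value of $V$ on any cell. We assume that the conclusion of Key Lemma 3.1 holds for all regular orbit segments of energy $E$, and we prove (a)–(c).

### 4.1. Hyperbolicity

Every regular segment of duration 1 contains an event. Otherwise a field with $\delta v=0$ and $\delta q^\perp\ne0$ would contradict the Key Lemma. So 2.7 applies.

By Lemma 2.2, the interval $J$ contains an event-free subinterval whose length is bounded below. On that subinterval, (2.3) and the Key Lemma give

$$
|Q(\xi)|\le|\delta q^\perp|^2+|\delta v|^2\le C\,G_J(\xi).\tag{4.1}
$$

If $Q(\xi_t)\ge0$, it follows that $Q(\xi_t)\le C\big(Q(\xi_{t+1})-Q(\xi_t)\big)$. This is the inequality in (a).

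There are $(d-1)$-dimensional subspaces on which $Q$ is positive definite, and $|Q|\le C|\xi|^2$. So $d-1$ Lyapunov exponents are positive. By time reversal the other $d-1$ are negative. This proves (a).

Call $\xi$ *stable* if $Q(\xi_t)\le0$ for all $t\ge0$. By (4.1), $|Q|$ decays at a uniform exponential rate along stable fields. Tangent vectors of local stable disks are stable, because $Q$ increases along them and tends to zero.

Write $x_j=T^jx$, and let $Q_j$ be the value of $Q$ at the start of the flight $x_j$. Choose $m$ so that any $m$ consecutive flights last longer than 1. Let $\mathcal A\subset\mathcal F$ be the set of $x$ such that all events bounding $x_{-m},\dots,x_m$ are regular and

$$
|\xi|^2\le C_0\big(Q_m(\xi)-Q_{-m}(\xi)\big)\qquad\text{for all }\xi .
$$

By (4.1), for large $C_0$, any $m$ consecutive flights of a regular orbit include a member of $\mathcal A$. The set $\mathcal A$ is semi-algebraic, so the $\delta$-neighborhood of its frontier $\partial\mathcal A$ has volume $O(\delta)$.

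### 4.2. Long leaves

Let $\Sigma$ be a small section around a point whose orbit is regular for $-2\le t\le2$. We identify points of $\Sigma$ with their flights. This map preserves volume and has bounded multiplicity.

By (4.1) and continuity, after shrinking $\Sigma$, the increase of $Q$ during a bounded time in the future is at least $c|\xi|^2$, and likewise in the past. So on $\Sigma$

$$
-\delta y\cdot\delta p\ge c|\xi|^2\ \text{ for stable }\xi,\qquad
\delta y\cdot\delta p\ge c|\xi|^2\ \text{ for unstable }\xi .\tag{4.2}
$$

There is also $\theta<1$ such that, for stable $\xi$ at $x\in\Sigma$,

$$
|DT^j\xi|\le C\theta^j|\xi|\qquad\text{whenever }j>m\text{ and }x_j\in\mathcal A .\tag{4.3}
$$

By (4.2), preimages in $\Sigma$ of local stable disks are locally graphs $p=p(y)$ with slope at most $1/c$. A *stable leaf of radius $r$ at $x$* is such a graph through $x$, over the ball of radius $r$ around $y(x)$. It lies in the ball $B(x,\Lambda r)$, where $\Lambda=1+1/c$. Unstable leaves are defined in the same way.

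For $n>2m$ and a large constant $C_1$, put

$$
\mathcal B^+(n,r)=\{x\in\Sigma:\ \operatorname{dist}(x_j,\partial\mathcal A)\le C_1\theta^jr\ \text{ for some }j\ge n-m\}.
$$

Define $\mathcal B^-(n,r)$ by time reversal. Since $T$ preserves volume,

$$
\operatorname{vol}\mathcal B^\pm(n,r)\le C\theta^nr .\tag{4.4}
$$

**Lemma 4.1.** *For almost every $x\notin\mathcal B^+(n,r)$ such that $B(x,\Lambda r)\subset\Sigma\setminus S_n^+$, there is a stable leaf of radius $r$ at $x$. The same holds for unstable leaves.*

**Proof.** By Poincaré recurrence, for almost every $x$ there are $r_0>0$ and arbitrarily large $n'$ with the following properties: the local stable disk of $x_{n'}$ has radius at least $r_0$, and the $r_0$-ball around $x_{n'}$ lies in $\mathcal A$. Take such an $n'$ with $\theta^{n'}r$ much smaller than $r_0$. Let $W\subset\Sigma$ be the preimage of that disk.

Lift the radial segments issuing from $y(x)$ to $W$. Suppose that $W$ contains no leaf of radius $r$ at $x$. Then some lift $\gamma$, of length at most $\Lambda r$, tends to an endpoint $x^*\notin W$.

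By (4.3), the curve $T^{n'}\gamma$ stays well inside the local disk. So $x^*$ must have a singular event, since otherwise it would belong to $W$ by continuity. Suppose that its first singular event ends the flight with index $k$. Then $k\ge n$, because $x^*\notin S_n^+$.

Choose $j\in[k-m,k-1]$ with $x_j\in\mathcal A$. The $j$-th flight of $x^*$ is not in $\mathcal A$, so the curve $T^j\gamma$ reaches $\partial\mathcal A$. By (4.3), its length up to that point is at most $C_1\theta^jr$. Thus $x\in\mathcal B^+(n,r)$. $\square$

We need three facts about leaves. The constants in them depend only on $c$.

**(A)** *There is $K$ such that, if $|x-x'|\le3\delta$, a stable leaf of radius $Kr$ at $x$ and an unstable leaf of radius $Kr$ at $x'$ intersect transversally whenever $r\ge\delta$.*

Indeed, by (4.2) the difference $p^u(y)-p^s(y)$ is strongly monotone, and its size at $y(x)$ is $O(\delta)$. So it has a zero within distance $O(\delta)$.

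**(B)** *Let $\ell$ be an affine function with unit gradient $(a,b)$, where $a\cdot b\ge0$. Then there is a direction in $y$ along which $\ell$ increases at a rate at least $c_1>0$ on every unstable leaf. The same holds for stable leaves if $a\cdot b\le0$.*

Take the direction of $b$ if $|b|\ge c|a|/2$, and the direction of $a$ otherwise.

**(C)** *Let $f$ be the Birkhoff average, under a power of $T$, of a compactly supported continuous function. Suppose that the points of a set $A^s$ of positive measure carry stable leaves, and that the points of a set $A^u$ carry unstable leaves. If every leaf of the first family meets every leaf of the second transversally, then $f$ is almost everywhere constant on $A^u$.*

This is Hopf's argument. The forward and backward averages agree almost everywhere, and they are constant on stable and on unstable leaves respectively. By (KS2), for almost every $x\in A^u$ both averages equal $f(x)$ at almost every point of its leaf. By (KS2) again, $f(x')=f(x)$ for almost every $x'\in A^s$.

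### 4.3. Local ergodicity

**Proposition 4.2.** *Every function invariant under a power of $T$ is almost everywhere constant near the center of $\Sigma$.*

**Proof.** By density it suffices to treat $f$ as in (C). Put

$$
A=3+\Lambda K,\qquad L_1=2\sqrt D+\frac{\Lambda(A+2\sqrt D)}{c_1},
$$

$$
L_2=2L_1+3+K,\qquad L=L_1+1+\Lambda L_2 .
$$

Let $\gamma_0$ be one tenth of the smaller of 1 and the volume of the unit ball. Fix $n$, write $\mathcal B^\pm=\mathcal B^\pm(n,L\delta)$, and divide a smaller box $\Sigma'\Subset\Sigma$ into cubes of side $\delta$.

A cube with center $z$ is *good* if both of the following hold in the ball $B(z,L\delta)$.

1. The set $\mathcal B^+\cup\mathcal B^-$ has volume less than $\gamma_0\delta^D$.
2. At least one of $S_n^\pm$ is absent. The other, if present, lies within $\delta$ of a hyperplane $\{\ell=0\}$ whose conormal has the sign given by Lemma 2.3.

*Claim. For a good cube, $f$ is almost everywhere constant on $B(z,2\sqrt D\delta)\setminus(\mathcal B^+\cup\mathcal B^-)$.*

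By symmetry, assume that $S_n^-$ is absent. Normalize $\ell$ to have unit gradient and $\ell(z)\ge0$. Put

$$
\Omega=\{w\in B(z,L_1\delta):\ell(w)\ge A\delta\},\qquad
\mathcal U=B(z,(L_1+1)\delta)\setminus\mathcal B^- .
$$

If $S_n^+$ is absent too, let $\Omega$ be the whole ball $B(z,L_1\delta)$.

By Lemma 4.1, almost every point of $\mathcal U$ has an unstable leaf of radius $L_2\delta$. For $w\in\Omega$, a subset of $B(w,\delta)$ of positive measure has stable leaves of radius $K\delta$. By (A) and (C), $f$ is almost everywhere equal to one constant $f_w$ on the set of points of $\mathcal U$ whose leaves meet $B(w,2\delta)$.

If $w,w'\in\Omega$ and $|w-w'|\le\delta$, the two corresponding sets both contain $\mathcal U\cap B(w,\delta)$. This set has positive measure, so $f_w=f_{w'}$. As $\Omega$ is convex, $f_w$ does not depend on $w$. By (B), the leaf of every point of $\mathcal U\cap B(z,2\sqrt D\delta)$ reaches $\Omega$. This proves the claim.

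Thus $f$ equals one constant on nine tenths of each good cube, and adjacent good cubes have the same constant.

We now count the other cubes. By (4.4), at most $C\theta^n\delta^{1-D}$ cubes violate condition 1, with $C$ independent of $n$. Fix $r>0$, and take $Y$ from Lemma 2.3. For small $\delta$, condition 2 holds at all cubes farther than $r$ from $Y$, because the singular set is smooth there.

The $r$-neighborhood of $Y$ is covered by $O(r^{2-D})$ balls of radius $r$. By 2.5, each of them contains $O(r^{D-1}\delta^{1-D})$ cubes within $L\delta$ of $S_n^+\cup S_n^-$. So the number of cubes that are not good is at most

$$
(C\theta^n+C_nr)\,\delta^{1-D}.
$$

Choose $n$ large, then $r$ small, then $\delta$ small. We obtain a sequence of subdivisions with $o(\delta^{1-D})$ cubes that are not good.

Let $f_\delta$ take the value of the constant on each good cube. By the Lebesgue density theorem, $f_\delta\to f$ in measure. In each coordinate direction there are of order $\delta^{1-D}$ rows of cubes. So all but a vanishing proportion of the rows consist of good cubes, and $f_\delta$ is constant along these rows. Hence $f$ does not depend on any coordinate. $\square$

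### 4.4. Global ergodicity

Let $f$ be invariant under $T^k$, and regard it as a function on the energy surface that is constant along flights. The functions $f\circ T^j$ are also invariant under $T^k$.

Transport Proposition 4.2 along orbits. It shows that $f$ is locally constant near every phase point inside a cell whose orbit is regular on $[0,5]$ or on $[-5,0]$. By Lemma 2.3, the remaining phase points over a cell lie in a closed semi-algebraic set of codimension at least two. The product of a cell with the sphere of velocities is connected. So $f$ is constant over each cell.

Two cells in the same component of $\mathbf Q_E$ are joined by a chain of cells with common faces. A set of orbits of positive measure passes through each such face. For $k=1$ it follows that $f$ is constant over the component. Thus $T$ is ergodic, and so is its suspension, the flow. This proves (b).

For general $k$ it suffices to consider $f\ne0$ with $f\circ T=\zeta f$ and $\zeta^k=1$. Then $|f|$ is a non-zero constant. Nearly tangential arrivals at a wall from outside are reflections, and they form a set of positive measure. A reflection does not change the cell, so $\zeta=1$. Hence all powers of $T$ are ergodic, and (KS3) gives (c).

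## §5. Finishing the Proof of the Theorem

### The staircase

Add a constant to $U_{ij}$ to make it positive. Convolve with a narrow, smooth, radially non-increasing kernel that is constant near the origin, and replace the convolution by a Riemann sum. Subtracting the constant again gives

$$
\bar U_{ij}(x)=h_0+\sum_a\psi_a(|x-a|).
$$

The sum is finite. Each $\psi_a$ is smooth, non-negative and non-increasing, is constant near 0, and vanishes beyond some radius less than $1/2$. The function $\bar U_{ij}$ is arbitrarily close to $U_{ij}$ uniformly, and in $C^1$ if $U_{ij}\in C^2$. Let $\bar V$ be the corresponding total potential.

For small $s>0$, replace each $\psi_a$ by a staircase $\tilde\psi_a$ within $s$ of it. Use concentric steps of height at most $s$, in general position. Their total height is bounded independently of $s$. We obtain a system with potential $V_0$. After changing $h_0$ by less than $s$, we may assume that $E_0$ is not a value of $V_0$.

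Let $X$ be the $\gamma$-neighborhood of the finite set of values of $V_0$. Take $\gamma$ so small that $X$ misses $E_0$ and has length less than $\varepsilon$. Put $v_-=\sqrt\gamma$, and choose $v_+$ larger than every speed at energies up to $E_0+1/\varepsilon$.

Apply Key Lemma 3.1, adding steps of total height less than $\min(s,\gamma/2)$. Let $\tilde U_{ij}$ be the resulting pair potentials, and let $V$ be their sum.

If $E\notin X$ and $|E-E_0|\le1/\varepsilon$, then $|E-V|\ge\gamma/2$ on every cell. So all speeds at energy $E$ lie in $[v_-,v_+]$, and §4 proves (a)–(c). For small $s$ we also have $\sup|\tilde U_{ij}-U_{ij}|<\varepsilon$.

### Approximation of the trajectories

It remains to prove (d). Let $\mu$ be the invariant Lebesgue measure on a bounded energy range that contains $\{|v|\le1/\varepsilon\}$. We consider times $t\le1/\varepsilon$. The constants below do not depend on $s$.

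The flux of $\mu$ through a wall has density $|u|$, and $\Delta|u|\le4h$ by (2.1). The areas of the walls are uniformly bounded. So the $\mu$-integral of the total impulse from events with $|u|\le\beta$, at a wall of height $h$, is at most $Ch\beta$. Consequently:

- the total impulse of all events has a bounded integral;
- the steps added by the Key Lemma contribute $O(s)$ to this integral;
- the events with $|u|\le2\beta$ contribute $O(\beta)$.

Let $\chi$ be a Lipschitz function with values in $[0,1]$, equal to 0 for $|u|\le\beta$ and to 1 for $|u|\ge2\beta$. Take $s$ much smaller than $\beta^2$.

Fix one concentric family of walls, and view $\psi_a$ and $\tilde\psi_a$ as functions of the configuration. An event of this family with $|u|>\beta$ is a refraction. Its impulse is

$$
\Delta=\frac h{|u|}\Big(1+O\big(s/\beta^2\big)\Big),
$$

and $\tilde\psi_a$ jumps by $-h\operatorname{sign}u$ across it. Put $\Phi=\chi(u)\,n/u$, multiplied by a smooth cutoff equal to 1 where $\psi_a$ and $\tilde\psi_a$ vary. Up to an error with integral $O_\beta(s)$,

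$$
\sum\chi(u)\,\Delta n=-\int\Phi\,d\tilde\psi_a(q(t)).
$$

The variation of $\Phi$ along the orbit is at most $C_\beta$ times one plus the total impulse. So integration by parts allows us to replace $\tilde\psi_a$ by $\psi_a$, with another error of integral $O_\beta(s)$. Finally,

$$
-\int\Phi\,d\psi_a(q(t))=-\int\chi(u)\,\nabla\psi_a\,dt ,
$$

and omitting $\chi$ on the right costs $O(\beta)$ in the integral with respect to $\mu$.

Summing over the families, we get

$$
v(t)=v(0)-\int_0^t\nabla\bar V(q)\,dt'+R(t),\qquad
\int\sup_t|R|\,d\mu\le C\beta+C_\beta s .
$$

Choose $\bar V$ sufficiently close in $C^1$ to the original potential, then $\beta$ small, then $s$ small. The original force is Lipschitz, so the inequalities of Markov and Gronwall give (d). This finishes the proof of the Theorem. $\square$

### Concluding Remark: What Is Not Proved

Three questions remain open here.

First, the isolated kicks in Lemma 3.4 use the freedom to give different pairs different potentials. We have not treated identical particles.

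Second, the flow is a suspension of a Bernoulli map, but we have not excluded eigenfunctions of the flow itself. The usual contact argument does not apply directly, because the speed changes from cell to cell.

Third, the added steps and all the constants depend on $N$. The theorem therefore says nothing about the ergodic hypothesis in the thermodynamic limit.
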